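\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\oH}{\overline{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{p.dim}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Homological integrals along finite morphisms]{Homological integrals along finite morphisms of noetherian Hopf algebras}
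\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hopf quotient, and every module-finite Hopf extension, of a noetherian Artin-Schelter Gorenstein Hopf algebra is Artin-Schelter Gorenstein, and we give an adjunction formula relating the two homological integrals. No centrality, normality, flatness or polynomial identity is assumed. If $I$ is a polycentral Hopf ideal of an arbitrary noetherian Hopf algebra $H$, then $H$ is Artin-Schelter Gorenstein if and only if $H/I$ is, and in that case their integrals agree. This extends a theorem of Huang-Qi-Wu-Zhang on central Hopf subalgebras. For a regular commutative normal Hopf subalgebra, where their conclusion can fail, we identify the correction term with a determinant. Finally, we prove a Maschke theorem for all noetherian Artin-Schelter Gorenstein Hopf algebras, and we give a finite-dimensional test for the regularity of an affine Hopf algebra with a large central Hopf subalgebra.
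\end{abstract}

\maketitle

\section*{Introduction}

A big quantum group at a root of unity is a finitely generated module over a central Hopf subalgebra, and the corresponding Hopf quotient is a small quantum group. Huang-Qi-Wu-Zhang \cite{HQWZ} recently showed that the small algebra controls the duality theory of the big one. Let $H$ be an affine Hopf algebra over a field $\kk$ which is module-finite over a central Hopf subalgebra $C$. By \cite[Theorem 0.4]{HQWZ}, the homological integral of $H$, in the sense of Lu-Wu-Zhang \cite{LWZ}, is isomorphic to the classical integral of $H/C^{+}H$. This determines the Nakayama automorphism of $H$ and leads to a criterion for the Calabi-Yau property. The isomorphism of integrals persists for any central Hopf subalgebra of a noetherian Artin-Schelter (AS for short) Gorenstein Hopf algebra \cite[Theorem 2.13]{HQWZ}.

The conclusion fails for commutative normal Hopf subalgebras \cite[Example 2.15]{HQWZ}. Moreover, many Hopf quotients do not come from a Hopf subalgebra at all, just as a closed subgroup of an algebraic group need not be normal. This leads to the following question.

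\begin{que}\label{que}
Let $I$ be an arbitrary Hopf ideal of a noetherian AS-Gorenstein Hopf algebra $H$. Is $H/I$ AS-Gorenstein, and how are the two integrals related? Conversely, when does the AS-Gorenstein property lift from $H/I$ to $H$?
\end{que}

The Brown-Goodearl conjecture predicts that all noetherian Hopf algebras are AS-Gorenstein; see the survey \cite{Br}. It holds for PI algebras by Wu-Zhang \cite{WZ} and Huang-Tang-Wang-Zhang \cite{HTWZ}, and for the Hopf quotients of generic quantized function algebras by a theorem of Yakimov \cite[\S 3.2]{Br}. By \cite[Remark 2.14]{HQWZ}, the quotient in Question \ref{que} is AS-Gorenstein if $I=K^{+}H$, where $K$ is a normal AS-Gorenstein Hopf subalgebra over which $H$ is faithfully flat. Related results have been obtained by Le Clainche \cite{LC} for exact sequences of homologically smooth Hopf algebras, by Zhu \cite{Zh} for PI Hopf Galois extensions, and by Chao-Dai-Xu \cite{CDX} for certain bosonizations and smash products.

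Our first result treats all Hopf ideals. Call a morphism of Hopf algebras $f\colon H\to L$ \textit{finite} if $L$ is finitely generated as a left $H$-module. All surjections are finite, and so is the inclusion $C\subseteq H$ above. If $H$ is AS-Gorenstein of dimension $d$, let $\chi_{H}$ be the character by which $H$ acts from the right on $\int_{H}^{l}=\Ext_{H}^{d}(\kk,H)$. We write $*$ for the convolution product and $W_{l}(\chi)$ for the left winding automorphism of a character $\chi$. For an algebra map $\sigma\colon H\to L$, let $L^{\sigma}$ be the $L$-$H$-bimodule $L$ with right action through $\sigma$.

\begin{theorem}\label{thm-A}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra of dimension $d$ over an arbitrary field, and let $f\colon H\to L$ be a finite morphism of Hopf algebras.
\begin{itemize}
\item[(a)] $L$ is noetherian and AS-Gorenstein, of some dimension $e\leq d$. If $H$ is also Auslander-Gorenstein, then so is $L$.
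\item[(b)] There is a unique character $\delta_{f}$ of $H$ such that, as $L$-$H$-bimodules,
$$\Ext_{H}^{q}(L,H)\cong\begin{cases}L^{f\circ W_{l}(\delta_{f})},&q=d-e,\\ 0,&q\neq d-e.\end{cases}$$
\item[(c)] $\chi_{H}=\delta_{f}*(\chi_{L}f)$. Hence $S^{2}W_{l}(\delta_{f}*(\chi_{L}f))$ is a Nakayama automorphism of $H$.
\item[(d)] $\int_{H}^{l}\cong\int_{L}^{l}$ as $H$-bimodules if and only if $\Ext_{H}^{d-e}(L,H)\cong L^{f}$ as $L$-$H$-bimodules.
\end{itemize}
\end{theorem}

For $H=\kk$, part (b) is the Larson-Sweedler theorem that finite-dimensional Hopf algebras are Frobenius, and our proof is a derived, relative form of their Hopf module argument.

The next two results compute $\delta_{f}$ and provide converses to part (a). An ideal is \textit{polycentral} if it is generated by elements $z_{1},\ldots,z_{r}$ such that each $z_{i}$ is central modulo $(z_{1},\ldots,z_{i-1})$.

\begin{theorem}\label{thm-B}
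Let $H$ be any noetherian Hopf algebra, let $I$ be a polycentral Hopf ideal, and let $\pi\colon H\to\oH=H/I$ be the quotient map.
\begin{itemize}
\item[(a)] $H$ is AS-Gorenstein if and only if $\oH$ is AS-Gorenstein.
\end{itemize}
Assume that these equivalent conditions hold.
\begin{itemize}
\item[(b)] $\int_{H}^{l}\cong\int_{\oH}^{l}$ and $\int_{H}^{r}\cong\int_{\oH}^{r}$ as $H$-bimodules. In particular, $H$ is unimodular exactly when $\oH$ is.
\item[(c)] $S^{2}W_{l}(\chi_{\oH}\pi)$ is a Nakayama automorphism of $H$. It is inner if and only if $S^{2}$ is inner and $\oH$ is unimodular.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-C}
Let $H$ be a noetherian Hopf algebra which is left and right faithfully flat over a normal Hopf subalgebra $K$, and let $\pi\colon H\to\oH=H/K^{+}H$ be the quotient map.
\begin{itemize}
\item[(a)] $H$ is AS-Gorenstein if and only if both $K$ and $\oH$ are. In this case the dimension of $H$ is the sum of those of $K$ and $\oH$, and $\chi_{H}|_{K}=\delta_{\pi}|_{K}=\chi_{K}$.
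\item[(b)] Suppose that $H$ is AS-Gorenstein and that $K$ is commutative and regular of dimension $s$. Let $H$ act on $\fk=(K^{+}/(K^{+})^{2})^{*}$ by $(h\xi)(a)=\xi(S(h_{(1)})ah_{(2)})$. Then $\Lambda^{s}\fk$ is a quotient $H$-module of $\fk^{\otimes s}$, and its character $\det_{\fk}$ satisfies
$$\chi_{H}=({\det}_{\fk})^{-1}*(\chi_{\oH}\pi).$$
\end{itemize}
\end{theorem}

\begin{remark}
The isomorphisms of integrals in \cite[Theorems 0.4 and 2.13]{HQWZ} are the case $I=C^{+}H$ of Theorem \ref{thm-B} (b). A noetherian PI Hopf algebra is faithfully flat over all its Hopf subalgebras (\cite{Sk}, \cite[Corollary 3.3]{HTWZ}). So in characteristic zero Theorem \ref{thm-C} (b) applies to every affine commutative-by-finite Hopf algebra in the sense of Brown-Couto \cite{BC}. Theorem \ref{thm-C} (a) is a counterpart of the extension theorems for duality groups \cite{Bi} and of \cite{LC}, with no smoothness assumption. The factor $\det_{\fk}$ plays the same role as the homological determinant for smash products in \cite{RRZ}.
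\end{remark}

One of the conditions in the Calabi-Yau criterion \cite[Theorem 0.4 (d)]{HQWZ} is that $H$ have finite global dimension. Our last result shows how to test this condition. For $(H,C)$ as in the first paragraph, put $\fm=C^{+}$ and $\oH=H/\fm H$. Choose $x_{1},\ldots,x_{n}\in\fm$ lifting a basis of $\fm/\fm^{2}$, and set
\begin{equation}\label{eq-Mi}
M_{i}=H^{+}\Big/\Big(\fm H^{+}+\sum_{j\neq i}\kk x_{j}\Big),\qquad 1\leq i\leq n.
\end{equation}
Each $M_{i}$ is an $\oH$-module of dimension $\dim_{\kk}\oH$.

\begin{theorem}\label{thm-D}
\begin{itemize}
\item[(a)] Let $H$ be a noetherian AS-Gorenstein Hopf algebra of dimension $d$, and put $\chi=\chi_{H}$. Then $H$ has finite global dimension if and only if the map $\chi_{*}\colon\int_{H}^{l}\to\Ext_{H}^{d}(\kk,{}_{\chi}\kk)$ induced by $\chi$ is nonzero. It is Calabi-Yau if and only if $S^{2}$ is inner and $\ep_{*}\colon\int_{H}^{l}\to\Ext_{H}^{d}(\kk,\kk)$ is nonzero.
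\item[(b)] Let $H$ be an affine Hopf algebra which is module-finite over a central Hopf subalgebra $C$. Then $H$ has finite global dimension if and only if $C$ is regular and $M_{1}\otimes\cdots\otimes M_{n}$ is a projective $\oH$-module. It is Calabi-Yau if and only if, in addition, $\oH$ is unimodular and $S^{2}$ is inner.
\end{itemize}
\end{theorem}

\begin{remark}
The Maschke theorem of \cite{LWZ} concerns affine PI Hopf algebras and has a second condition, which involves all the other simple modules. Part (a) removes both restrictions. Part (b) is close in spirit to the theory of deformation sequences of Negron-Pevtsova \cite{NP}, in which the regularity of $H$ is used to control the cohomology of $\oH$.

We do not prove the Brown-Goodearl conjecture. Removing the AS-Gorenstein hypothesis from Theorem \ref{thm-A} is equivalent to it, as one sees by taking $f=\id$.
\end{remark}

The sections are arranged as follows. Standard facts are collected in \S\ref{sec-pre}. In \S\ref{sec-crit} we give a criterion for the AS-Gorenstein property and prove Theorem \ref{thm-D} (a). Theorem \ref{thm-A} is proved in \S\ref{sec-finite}, Theorems \ref{thm-B} and \ref{thm-C} in \S\ref{sec-delta}, and Theorem \ref{thm-D} (b) in \S\ref{sec-CY}.

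\section{Preliminaries}\label{sec-pre}

This section fixes the notation and records the facts on tensor products, duality and Artin-Rees ideals that are needed later. General references are \cite{Mo,MR}.

\subsection{Notation and conventions}
The base field $\kk$ is arbitrary, and $\otimes$ means $\otimes_{\kk}$. Modules are left modules unless we say otherwise, and ${\bf D}(R)$ is the derived category of $R$-modules. We use Sweedler's notation without the summation sign, and put $H^{+}=\ker\ep$. A character $\chi$ of $H$ defines one-dimensional left and right modules ${}_{\chi}\kk$ and $\kk_{\chi}$, and an algebra automorphism $W_{l}(\chi)\colon h\mapsto\chi(h_{(1)})h_{(2)}$.

All Hopf algebras below are left noetherian. By Sciandra's theorem \cite[Theorem 6.1]{Sc} their antipodes are bijective, so they are noetherian on both sides. This is our only use of that theorem, and one may instead take bijectivity as a standing assumption.

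\subsection{AS-Gorenstein Hopf algebras}
For a noetherian Hopf algebra $H$, consider the right $H$-modules
$$E^{i}(H)=\Ext_{H}^{i}(\kk,H).$$
The antipode is an isomorphism of augmented algebras $H\to H^{op}$. Hence the left and right self-injective dimensions of $H$ agree, and $E^{i}(H^{op})\cong E^{i}(H)$ as vector spaces. Thus $H$ is \textit{AS-Gorenstein of dimension $d$} if ${}_{H}H$ has injective dimension $d$, the space $E^{d}(H)$ is one-dimensional, and $E^{i}(H)=0$ for $i\neq d$. In this case $\int_{H}^{l}=E^{d}(H)\cong\kk_{\chi_{H}}$. Applying the antipode shows that $H$ acts from the left on $\int_{H}^{r}=E^{d}(H^{op})$ through $\chi_{H}^{-1}$. The other action on each integral is trivial. One calls $H$ \textit{unimodular} if $\chi_{H}=\ep$.

\begin{theorem}\label{thm-known}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra.
\begin{itemize}
\item[(a)] (\cite{BZ}, \cite[Corollary 2.5]{HQWZ}) The map $S^{2}W_{l}(\chi_{H})$ is a Nakayama automorphism of $H$. It is inner if and only if $H$ is unimodular and $S^{2}$ is inner.
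\item[(b)] (\cite[Theorem 2.3]{HVZ}) $H$ is Calabi-Yau if and only if it has finite global dimension, it is unimodular, and $S^{2}$ is inner.
\end{itemize}
\end{theorem}

The next lemma is well known. Applied to $H^{op}$, it also holds for right modules.

\begin{lemma}\label{lem-tensor}
Let $H$ be a noetherian Hopf algebra, and let $M,N,V$ be $H$-modules with $0<\dim_{\kk}V<\infty$.
\begin{itemize}
\item[(a)] $\pd(M\otimes N)\leq\min\{\pd M,\pd N\}$, and the global dimension of $H$ is $\pd\kk$.
\item[(b)] $\kk$ embeds in $V\otimes V^{*}$, and $\Ext_{H}^{i}(V,H)\cong E^{i}(H)^{\oplus\dim V}$ as vector spaces.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S$ is bijective, $H\otimes M$ and $M\otimes H$ are free of rank $\dim_{\kk}M$. This gives (a). In (b), the embedding is the coevaluation, and $\Ext_{H}^{i}(V,H)\cong\Ext_{H}^{i}(\kk,H\otimes V^{*})$.
\end{proof}

Let $R$ be a noetherian ring of finite injective dimension on both sides. Then $\RHom_{R}(-,R)$ is a duality between the bounded derived categories of finitely generated left and right modules. In particular, if $M$ is finitely generated and $\Ext_{R}^{i}(M,R)=0$ for $i\neq n$, then
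\begin{equation}\label{eq-bidual}
\Ext_{R^{op}}^{n}(\Ext_{R}^{n}(M,R),R)\cong M.
\end{equation}
The \textit{grade} of a module $M$ is $j_{R}(M)=\inf\{i\mid\Ext_{R}^{i}(M,R)\neq0\}$. Such a ring $R$ is \textit{Auslander-Gorenstein} if, for all finitely generated left or right modules $M$, every submodule of $\Ext^{i}(M,R)$ has grade at least $i$.

If $K$ is a regular commutative noetherian Hopf algebra, the Koszul complex of its local ring at $K^{+}$ gives an isomorphism of algebras
\begin{equation}\label{eq-exterior}
\Ext_{K}^{*}(\kk,\kk)\cong\Lambda^{*}\big((K^{+}/(K^{+})^{2})^{*}\big).
\end{equation}
The Yoneda product on the left agrees, up to the usual sign, with the tensor product of morphisms in ${\bf D}(K)$, because $\alpha\otimes\beta=(\alpha\otimes\id)(\id\otimes\beta)$.

\subsection{The Artin-Rees property}
An ideal $I$ of a noetherian ring $R$ has the \textit{Artin-Rees property} if, whenever $N\subseteq F$ are finitely generated left modules, $N\cap I^{n}F\subseteq IN$ for some $n$, and likewise for right modules. Polycentral ideals have this property \cite[4.2.2 and 4.2.7]{MR}.

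\begin{lemma}\label{lem-AR}
Let $I$ have the Artin-Rees property, and let $T$ be a finitely generated left $R$-module.
\begin{itemize}
\item[(a)] For $i,m\geq1$, the map $\Tor_{i}^{R}(R/I^{n},T)\to\Tor_{i}^{R}(R/I^{m},T)$ is zero for large $n$. The same holds with the sides interchanged.
\item[(b)] If $\Ext_{R}^{d}(T,R)I=0$, then $\Ext_{R}^{d}(T,R)\to\Ext_{R}^{d}(T,R/I^{n})$ is injective for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_{\bullet}$ be a resolution of $T$ by finitely generated projective modules.

(a) If $N$ is the image of $P_{i}$ in $F=P_{i-1}$, then $\Tor_{i}^{R}(R/I^{n},T)=(N\cap I^{n}F)/I^{n}N$. Applying the Artin-Rees property to $N,IN,\ldots,I^{m-1}N$ gives $N\cap I^{n}F\subseteq I^{m}N$ for large $n$.

(b) Put $X=\Hom_{R}(P_{\bullet},R)$, so that $\Hom_{R}(P_{\bullet},R/I^{n})=X/XI^{n}$. Let $B\subseteq Z\subseteq X^{d}$ be the coboundaries and cocycles. For large $n$ we have $Z\cap X^{d}I^{n}\subseteq ZI\subseteq B$, and therefore $Z\cap(B+X^{d}I^{n})=B$.
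\end{proof}

\section{Criteria for the AS-Gorenstein property and for regularity}\label{sec-crit}

Here we show that the first nonzero module $E^{n}(H)$ detects the AS-Gorenstein property, and then prove the Maschke theorem. Both arguments use the following construction.

Let $H$ be a noetherian Hopf algebra with $E^{i}(H)=0$ for $i<n$. Take a resolution $P_{\bullet}$ of $\kk$ by finitely generated projective modules, write $P_{i}^{\vee}=\Hom_{H}(P_{i},H)$, and put $A=\operatorname{coker}(P_{n-1}^{\vee}\to P_{n}^{\vee})$, where $P_{-1}=0$. The sequence $0\to P_{0}^{\vee}\to\cdots\to P_{n}^{\vee}\to A\to0$ is exact. Hence
\begin{equation}\label{eq-A}
E^{n}(H)\subseteq A\qquad\text{and}\qquad\pd_{H^{op}}A\leq n.
\end{equation}

\subsection{Recognizing AS-Gorenstein Hopf algebras}
The following is a Hopf analogue of a theorem of Farrell \cite{Fa} on groups of type FP. It strengthens \cite[Lemma 3.2]{BZ}, which assumes that the injective dimension is finite and that all $E^{i}(H)$ are finite-dimensional. Bounding the projective dimension of injective modules by means of tensor products is a device from group cohomology \cite{GG}; compare \cite{RZ} for Hopf algebras.

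\begin{proposition}\label{prop-recog}
Let $H$ be a noetherian Hopf algebra. Suppose that $E^{i}(H)=0$ for $i<n$ and that $E^{n}(H)$ has a nonzero finite-dimensional submodule $V$. Then $H$ is AS-Gorenstein of dimension $n$.
\end{proposition}

\begin{proof}
By \eqref{eq-A} and Lemma \ref{lem-tensor}, the trivial right module embeds in $A'=A\otimes V^{*}$, and $\pd A'\leq n$. Let $J$ be an injective cogenerator for right $H$-modules. The embedding $J\to A'\otimes J$ splits, so $\pd J\leq n$. For a finitely generated left module $M$ and $i>n$, it follows that
$$\Hom_{H^{op}}(\Ext_{H}^{i}(M,H),J)\cong\Tor_{i}^{H}(J,M)=0.$$
Thus $H$ has injective dimension $n$ on the left, hence on both sides, and $E^{i}(H)=0$ for $i\neq n$.

Since $\Ext_{H^{op}}^{n+1}(-,H)=0$, the inclusion $V\subseteq E^{n}(H)$ and \eqref{eq-bidual} give a surjection
$$\kk\cong\Ext_{H^{op}}^{n}(E^{n}(H),H)\longrightarrow\Ext_{H^{op}}^{n}(V,H).$$
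By Lemma \ref{lem-tensor} (b), the target has dimension $\dim V\cdot\dim E^{n}(H)$. Therefore $\dim E^{n}(H)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-D} (a)}
Form $A$ with $n=d$. We have $\Hom_{H}(P_{\bullet},{}_{\chi}\kk)=P_{\bullet}^{\vee}\otimes_{H}{}_{\chi}\kk$, so $\Ext_{H}^{d}(\kk,{}_{\chi}\kk)$ is a subspace of $A\otimes_{H}{}_{\chi}\kk=A/A(\ker\chi)$. Hence $\chi_{*}\neq0$ if and only if the composite
$$\kk_{\chi}\cong E^{d}(H)\subseteq A\longrightarrow A/A(\ker\chi)$$
is nonzero. The last module is a direct sum of copies of $\kk_{\chi}$. So if $\chi_{*}\neq0$, then $\kk_{\chi}$ is a direct summand of $A$. By \eqref{eq-A} and Lemma \ref{lem-tensor} (a), the module $\kk\cong\kk_{\chi}\otimes\kk_{\chi^{-1}}$ then has finite projective dimension, and $H$ has finite global dimension. Conversely, if the global dimension is finite, it equals $d$. We may then take $P_{\bullet}$ of length $d$, so that $A=E^{d}(H)$ and the composite is bijective.

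The map $\ep_{*}$ is right $H$-linear, and $H$ acts trivially on its target. So $\ep_{*}\neq0$ forces $\chi=\ep$. Thus $\ep_{*}\neq0$ exactly when $H$ is unimodular of finite global dimension, and Theorem \ref{thm-known} (b) gives the second assertion. \qed

\section{Homological integrals and finite morphisms}\label{sec-finite}

In this section $H$ is a noetherian Hopf algebra and $f\colon H\to L$ is a finite morphism, so that $L$ is noetherian too. We show that the $L$-$H$-bimodules
$$\Omega^{q}=\Ext_{H}^{q}(L,H)$$
are Hopf modules over $L$. This yields a product formula for $E^{*}(H)$, from which Theorem \ref{thm-A} follows.

\subsection{Relative Hopf modules and a product formula}
Let $\cR$ be the abelian category of left $H$-modules $N$ with a right $L$-coaction $\rho(v)=v_{(0)}\otimes v_{(1)}$ such that
$$\rho(hv)=h_{(1)}v_{(0)}\otimes f(h_{(2)})v_{(1)}.$$
It contains $H$ and $L$. The forgetful functor from $\cR$ to $H$-modules is exact. Its right adjoint is $J\mapsto J\otimes L$, with the diagonal action and the coaction $\id\otimes\Delta$, and the unit of the adjunction is the injective map $\rho$. Hence every object of $\cR$ has an injective resolution whose terms are of the form $J\otimes L$, with $J$ an injective $H$-module. Put
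$$U^{q}=\Ext_{\cR}^{q}(L,H).$$
The coaction on Hom spaces used in the next proof is a standard one; see, for example, \cite{CG}.

\begin{proposition}\label{prop-hopfmod}
\begin{itemize}
\item[(a)] $\RHom_{H}(L,H)\cong\bigoplus_{q\geq0}(L\otimes U^{q})[-q]$ in ${\bf D}(L)$, where $L$ acts on the first tensor factor.
\item[(b)] Each $\Omega^{q}$ has a right $L$-coaction such that
\begin{equation}\label{eq-compat}
\rho(lwh)=l_{(1)}w_{(0)}h_{(1)}\otimes l_{(2)}w_{(1)}f(h_{(2)})\qquad(l\in L,\ w\in\Omega^{q},\ h\in H).
\end{equation}
Its space of coinvariants is $U^{q}$, and the action map $L\otimes U^{q}\to\Omega^{q}$ is bijective.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1: acyclicity.} For an $H$-module $J$, let $J\otimes\underline{L}$ denote $J\otimes L$ with $H$ acting on $J$ only. For $M\in\cR$ there is a natural bijection
\begin{equation}\label{eq-untwist}
\Hom_{H}(M,J\otimes\underline{L})\to\Hom_{H}(M,J\otimes L),\qquad g\mapsto\big(m\mapsto(1\otimes m_{(1)})g(m_{(0)})\big).
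\end{equation}
Its inverse sends $g$ to $m\mapsto(1\otimes S^{-1}(m_{(1)}))g(m_{(0)})$. That this map is $H$-linear, and that the two constructions are mutually inverse, follows from $S^{-1}(x_{(2)})x_{(1)}=x_{(2)}S^{-1}(x_{(1)})=\ep(x)1$.

Suppose that $J$ is injective. Since $H$ is noetherian, the direct sum $J\otimes\underline{L}$ is injective. So $\Hom_{H}(-,J\otimes L)$ is exact on $\cR$ by \eqref{eq-untwist}. Every $M\in\cR$ is a quotient in $\cR$ of $H\otimes M$, with the action on the first factor and the diagonal coaction. Hence $L$ has a resolution in $\cR$ by free $H$-modules, and
\begin{equation}\label{eq-acyclic}
\Ext_{H}^{i}(L,J\otimes L)=0\qquad(i>0).
\end{equation}

\textit{Step 2: the Hopf module structure.} For $N\in\cR$, put $\Phi(N)=\Hom_{H}(L,N)$, an $L$-module via $(l\phi)(x)=\phi(xl)$. Since $L$ is finitely generated over $H$, we have $\Hom_{H}(L,N\otimes\underline{L})=\Phi(N)\otimes L$. Apply \eqref{eq-untwist} with $M=L$ and $J=N$. For each $\phi\in\Phi(N)$ we obtain a unique element $\phi_{(0)}\otimes\phi_{(1)}\in\Phi(N)\otimes L$ such that
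\begin{equation}\label{eq-coaction}
\rho(\phi(x))=\phi_{(0)}(x_{(1)})\otimes x_{(2)}\phi_{(1)}\qquad(x\in L).
\end{equation}
Applying $\id\otimes\ep$ gives the counit axiom. Applying $\rho\otimes\id$ and $\id\otimes\Delta$ gives
$$\phi_{(0)(0)}(x_{(1)})\otimes x_{(2)}\phi_{(0)(1)}\otimes x_{(3)}\phi_{(1)}=\phi_{(0)}(x_{(1)})\otimes x_{(2)}\phi_{(1)(1)}\otimes x_{(3)}\phi_{(1)(2)}.$$
This implies coassociativity, because the operator $G\mapsto\big(x\mapsto(1\otimes\Delta(x_{(2)}))G(x_{(1)})\big)$ on $\Hom_{\kk}(L,N\otimes L\otimes L)$ is invertible: its inverse is obtained by replacing $\Delta$ with $\Delta S^{-1}$. Substituting $xl$ for $x$ in \eqref{eq-coaction} shows that the coaction sends $l\phi$ to $l_{(1)}\phi_{(0)}\otimes l_{(2)}\phi_{(1)}$.

So $\Phi$ is a functor to left-right Hopf modules over $L$. By \eqref{eq-coaction}, the coinvariants of $\Phi(N)$ are $\Hom_{\cR}(L,N)$. The fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}, applied to $L^{op}$, gives a natural isomorphism of Hopf modules
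\begin{equation}\label{eq-fund}
L\otimes\Hom_{\cR}(L,N)\cong\Phi(N).
\end{equation}
Let $N^{\bullet}$ be an injective resolution of $H$ in $\cR$ of the form described above. By \eqref{eq-acyclic}, the complex $\Phi(N^{\bullet})$ represents $\RHom_{H}(L,H)$. The complex of vector spaces $\Hom_{\cR}(L,N^{\bullet})$ is homotopy equivalent to its cohomology. Hence \eqref{eq-fund} proves (a), and it proves (b) apart from the compatibility with the right $H$-action.

\textit{Step 3: the right action.} For $N\in\cR$, regard $N\otimes H$ as an object of $\cR$, with the action on $N$ only and the coaction $v\otimes h\mapsto v_{(0)}\otimes h_{(1)}\otimes v_{(1)}f(h_{(2)})$. By \eqref{eq-coaction}, the natural map $\Phi(N)\otimes H\to\Phi(N\otimes H)$ is colinear for the diagonal coaction on its source. The multiplication $H\otimes H\to H$ is a morphism in $\cR$, so it extends to a morphism of complexes $\mu\colon N^{\bullet}\otimes H\to N^{\bullet}$ in $\cR$. Applying $\Phi$ and taking cohomology, we obtain a colinear map $\Omega^{q}\otimes H\to\Omega^{q}$. For each $h\in H$, the $H$-linear chain map $\mu(-\otimes h)$ extends right multiplication by $h$ on $H$. Therefore this colinear map is the right action of $H$ on $\Omega^{q}$, which proves \eqref{eq-compat}.
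\end{proof}

\begin{corollary}
For every $n$ there is an isomorphism of vector spaces
\begin{equation}\label{eq-product}
E^{n}(H)\cong\bigoplus_{p+q=n}E^{p}(L)\otimes U^{q}.
\end{equation}
\end{corollary}

\begin{proof}
By adjunction, $\RHom_{H}(\kk,H)\cong\RHom_{L}(\kk,\RHom_{H}(L,H))$. Now use Proposition \ref{prop-hopfmod} (a) and a resolution of $\kk$ by finitely generated projective $L$-modules.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}
The graded space $E^{*}(H)$ has total dimension one. By \eqref{eq-product}, so do $E^{*}(L)$ and $U^{*}$. They lie in degrees $e$ and $c$, say, with $e+c=d$. Proposition \ref{prop-recog} shows that $L$ is AS-Gorenstein of dimension $e$.

By Proposition \ref{prop-hopfmod} (b), $\Omega^{q}=0$ for $q\neq c$, and $\Omega^{c}$ is a free $L$-module on one coinvariant element $w$. Define an algebra map $\sigma\colon H\to L$ by $wh=\sigma(h)w$. Applying \eqref{eq-compat} to both sides of this equation gives
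$$\sigma(h_{(1)})\otimes f(h_{(2)})=\Delta(\sigma(h)).$$
Put $\delta_{f}=\ep\sigma$ and apply $\ep\otimes\id$. The result is $\sigma=f\circ W_{l}(\delta_{f})$. The character is unique, because $\kk\otimes_{L}L^{f\circ W_{l}(\delta)}\cong\kk_{\delta}$ for every character $\delta$. This proves (b).

For any $L$-module $M$, the spectral sequence $\Ext_{L}^{p}(M,\Omega^{q})\Rightarrow\Ext_{H}^{p+q}(M,H)$ collapses to isomorphisms of right $H$-modules
\begin{equation}\label{eq-shift}
\Ext_{H}^{i+c}(M,H)\cong\Ext_{L}^{i}(M,L)^{\sigma}\qquad(i\in\mathbb{Z}),
\end{equation}
where the superscript means that $H$ acts through $\sigma$. Taking $M=\kk$ and $i=e$ gives $\chi_{H}=\chi_{L}\sigma=\delta_{f}*(\chi_{L}f)$. With Theorem \ref{thm-known} (a), this proves (c). Both conditions in (d) now say that $\delta_{f}=\ep$.

Finally, suppose that $H$ is Auslander-Gorenstein. The antipodes show that $f\colon H^{op}\to L^{op}$ is finite too. By \eqref{eq-shift} for this map, $j_{H^{op}}(N)=j_{L^{op}}(N)+c$ for all right $L$-modules $N$. Let $M$ be a finitely generated $L$-module and $N$ a submodule of $\Ext_{L}^{i}(M,L)$. Then $N^{\sigma}$ embeds in $\Ext_{H}^{i+c}(M,H)$, so it has grade at least $i+c$ over $H$. Twisting by the automorphism $W_{l}(\delta_{f})$ does not change the grade. Hence $j_{L^{op}}(N)\geq i$. The other side is symmetric, and (a) follows. \qed

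For inclusions we obtain the following consequence. Its finite-dimensional case is known; see \cite{FMS}.

\begin{corollary}
Let $H\subseteq L$ be noetherian Hopf algebras such that $L$ is a finitely generated projective left $H$-module. Then $H$ is AS-Gorenstein if and only if $L$ is. In that case the extension is Frobenius, that is, $\Hom_{H}(L,H)\cong L$ as $L$-$H$-bimodules, if and only if $\chi_{L}|_{H}=\chi_{H}$.
\end{corollary}

\begin{proof}
Here $\Omega^{q}$, and hence $U^{q}$, is nonzero exactly when $q=0$. The space $U^{0}$ embeds in $\Hom_{\cR}(L,L)\cong\Hom_{H}(L,\kk)$, which is finite-dimensional. So if $L$ is AS-Gorenstein, then so is $H$, by \eqref{eq-product} and Proposition \ref{prop-recog}. The rest follows from Theorem \ref{thm-A}.
\end{proof}

\section{Polycentral Hopf ideals and normal Hopf subalgebras}\label{sec-delta}

We now compute $\delta_{\pi}$ for two kinds of quotient maps $\pi\colon H\to\oH=H/I$, and show that the AS-Gorenstein property can be lifted along them.

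\subsection{Hopf ideals that preserve the integral}
For a Hopf ideal $I$ of a noetherian Hopf algebra $H$, the \textit{conormal module} $I/IH^{+}=I\otimes_{H}\kk$ is a finite-dimensional left module. Call a finite-dimensional module \textit{unipotent} if all its composition factors are trivial. The following result is stronger than Theorem \ref{thm-B} (b).

\begin{theorem}\label{thm-AR}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra, and let $I$ be a Hopf ideal with the Artin-Rees property whose conormal module is unipotent. Then $\chi_{H}=\chi_{\oH}\pi$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-A}, $\oH$ is AS-Gorenstein. Let $d$ and $e$ be the dimensions of $H$ and $\oH$, and let $T$ be the one-dimensional left module $\int_{H}^{r}$.

\textit{Step 1: $H/I^{n}$ and $I/I^{n}$ have finite bimodule filtrations with factors isomorphic to $\oH$.} The coaction $(\id\otimes\pi)\Delta$ is an algebra map and sends $I$ into $I\otimes\oH$. So it induces on the $\oH$-bimodule $B_{j}=I^{j}/I^{j+1}$ a coaction compatible with both actions. The space $V_{j}$ of coinvariants is an $\oH$-module under $h\triangleright v=h_{(1)}vS(h_{(2)})$. By the fundamental theorem of Hopf modules, multiplication gives a bimodule isomorphism
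$$V_{j}\otimes\oH\cong B_{j},$$
where the left action on the source is diagonal and the right action is on $\oH$. In particular $V_{j}\cong B_{j}\otimes_{\oH}\kk$, and $V_{1}$ is the conormal module. Since $B_{1}\otimes_{\oH}B_{j}\to B_{j+1}$ is onto, $V_{j+1}$ is a quotient of $B_{1}\otimes_{\oH}V_{j}\cong V_{1}\otimes V_{j}$. Thus every $V_{j}$ is unipotent. A composition series of $V_{j}$ gives a filtration of $B_{j}$ of the required kind.

\textit{Step 2: all composition factors of the $H$-modules $Y_{i}=\Tor_{i}^{H}(\oH,T)$ are isomorphic to $T$.} These modules are finite-dimensional, because $\oH$ has a resolution by finitely generated free right $H$-modules. The claim is clear for $Y_{0}=T/IT$. For $i\geq1$ and large $n$, Lemma \ref{lem-AR} (a) and the sequence $0\to I/I^{n}\to H/I^{n}\to\oH\to0$ show that $Y_{i}$ embeds in $\Tor_{i-1}^{H}(I/I^{n},T)$. By Step 1, the latter module has a finite filtration by subquotients of $Y_{i-1}$. The claim follows by induction.

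\textit{Step 3: conclusion.} By \eqref{eq-bidual}, $\Ext_{H}^{d}(T,H)$ is the trivial right module $\kk$. It embeds in $\Ext_{H}^{d}(T,H/I^{n})$ for large $n$, by Lemma \ref{lem-AR} (b). By Step 1, $\kk$ is therefore a subquotient of $\Ext_{H}^{d}(T,\oH)$. The spectral sequence $\Ext_{\oH}^{p}(Y_{q},\oH)\Rightarrow\Ext_{H}^{p+q}(T,\oH)$ is concentrated in $p=e$, by Lemma \ref{lem-tensor} (b). So
$$\Ext_{H}^{d}(T,\oH)\cong\Ext_{\oH}^{e}(Y_{d-e},\oH)$$
as right modules. In particular $Y_{d-e}\neq0$, and Step 2 shows that $T$ is an $\oH$-module. The functor $\Ext_{\oH}^{e}(-,\oH)$ is exact on finite-dimensional modules. Hence every composition factor of the displayed module is isomorphic to the one-dimensional module $\Ext_{\oH}^{e}(T,\oH)$, which must then be trivial. Now \eqref{eq-bidual} for $\oH$ gives $T\cong\int_{\oH}^{r}$, that is, $\chi_{H}^{-1}=\chi_{\oH}^{-1}\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
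To lift the AS-Gorenstein property we need a ring-theoretic lemma. It is proved by the usual reduction modulo a central element; compare \cite[\S 8]{AZ}.

\begin{lemma}\label{lem-poly}
Let $R$ be a noetherian algebra and $I$ a proper polycentral ideal.
\begin{itemize}
\item[(a)] $\Ext_{R}^{i}(R/I,R)\neq0$ for some $i$.
\item[(b)] Suppose that $\Ext_{R/I}^{i}(V,M)$ is finite-dimensional for all $i$, all finite-dimensional $R/I$-modules $V$ and all finitely generated $R/I$-modules $M$. Then $\Ext_{R}^{i}(V,M)$ is finite-dimensional for all such $i$ and $V$ and all finitely generated $R$-modules $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_{1},\ldots,z_{r}$ be generators of $I$ as in the definition. If $r\geq1$, put $z=z_{1}$, $R'=R/zR$ and $I'=I/zR$. For an $R$-module $V$ and an $R'$-module $M$ there is a natural spectral sequence
\begin{equation}\label{eq-ss}
\Ext_{R'}^{p}(\Tor_{q}^{R}(R',V),M)\Rightarrow\Ext_{R}^{p+q}(V,M).
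\end{equation}
Every finitely generated $R$-module has a submodule, killed by a power of $z$, such that $z$ acts injectively on the quotient.

(a) Put $\Gamma_{I}^{i}(M)=\varinjlim_{n}\Ext_{R}^{i}(R/I^{n},M)$. We show by induction on $r$ that $\Gamma_{I}^{i}(M)=0$ for $i>r$ and $M$ finitely generated. This is clear for $r=0$. Let $r\geq1$. If $zM=0$, take $V=R/I^{n}$ in \eqref{eq-ss} and pass to the direct limit. The terms with $q>0$ vanish in the limit, by Lemma \ref{lem-AR} (a). Hence $\Gamma_{I}^{i}(M)\cong\Gamma_{I'}^{i}(M)=0$ for $i\geq r$. The same vanishing follows if a power of $z$ kills $M$. If $z$ acts injectively on $M$ and $i>r$, then $\Gamma_{I}^{i-1}(M/zM)=0$, so $z$ acts injectively on $\Gamma_{I}^{i}(M)$. It also acts locally nilpotently, since $z^{n}$ kills $R/I^{n}$. Thus $\Gamma_{I}^{i}(M)=0$, which completes the induction.

Suppose that $\RHom_{R}(R/I,R)=0$. By adjunction, $\RHom_{R}(N,R)=0$ for every $R/I$-module $N$, and hence for $N=R/I^{n}$. So $\Gamma_{I}^{i}(R)=0$ for all $i$. If $M$ is a finitely generated $(r+1)$-th syzygy of $R/I$, dimension shifting gives
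$$R/I=\Gamma_{I}^{0}(R/I)\cong\Gamma_{I}^{r+1}(M)=0,$$
a contradiction.

(b) We use induction on $r$, the case $r=0$ being trivial. We claim that if $N$ is finitely generated and $I^{m}N=0$ for some $m$, then a power of $I$ kills $\Tor_{q}^{R}(R',N)$. This is clear for $q=0$. For $q\geq1$, choose a surjection $(R/I^{m})^{t}\to N$. By Lemma \ref{lem-AR} (a), for large $n$ the composite $(R/I^{n})^{t}\to N$ induces zero on $\Tor_{q}^{R}(R',-)$. If $N'$ is its kernel, then $\Tor_{q}^{R}(R',N)$ embeds in $\Tor_{q-1}^{R}(R',N')$. The claim follows by induction on $q$.

Thus each finite-dimensional module $\Tor_{q}^{R}(R',V)$ has a finite filtration by $R/I$-modules. By \eqref{eq-ss} and the induction hypothesis for $(R',I')$, the conclusion holds if $zM=0$. It therefore holds if a power of $z$ kills $M$. If $z$ acts injectively on $M$, then $\Ext_{R}^{i}(V,M)$ embeds in $\Ext_{R}^{i}(V,M/zM)$, because $z$ is central and $zV=0$. This covers the remaining case.
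\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
(a) If $H$ is AS-Gorenstein, then so is $\oH$ by Theorem \ref{thm-A}. Conversely, let $\oH$ be AS-Gorenstein. By Lemma \ref{lem-poly} (a) and Proposition \ref{prop-hopfmod} (b), some $U^{q}$ is nonzero. So \eqref{eq-product} shows that some $E^{n}(H)$ is nonzero.

Write $D=\RHom_{\oH}(-,\oH)$. If $V$ is a finite-dimensional $\oH$-module, then $DV$ is a shift of a finite-dimensional module, by Lemma \ref{lem-tensor} (b). If $M$ is a finitely generated $\oH$-module, then $DM$ is represented by a bounded above complex of finitely generated projective modules. Hence
$$\Ext_{\oH}^{i}(V,M)\cong\Hom_{{\bf D}(\oH^{op})}(DM,DV[i])$$
is finite-dimensional. By Lemma \ref{lem-poly} (b), every $E^{i}(H)$ is finite-dimensional. Proposition \ref{prop-recog} now applies to the first nonzero one.

(b) Let $I_{j}=(z_{1},\ldots,z_{j})$. The bimodule $I_{j}/I_{j-1}$ is generated by an element commuting with $H$, so $(I_{j}/I_{j-1})\otimes_{H}\kk$ is a quotient of the trivial module. Therefore $I\otimes_{H}\kk$ is unipotent, and Theorem \ref{thm-AR} applies.

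(c) Combine (b) with Theorem \ref{thm-known} (a).
\end{proof}

\begin{remark}
A polycentral Hopf ideal need not come from a central Hopf subalgebra. For example, let $N$ be a finite normal subgroup of a polycyclic-by-finite group $G$, with $|N|$ invertible in $\kk$. The kernel of $\kk[G]\to\kk[G/N]$ is generated by a central idempotent, even if $G$ has trivial center.
\end{remark}

\subsection{Proof of Theorem \ref{thm-C}}
(a) By faithful flatness, $K$ is noetherian and $K\subseteq H$ is an $\oH$-Galois extension \cite[Proposition 3.4.3 and its proof]{Mo}. Let $\cR$ be the category of \S\ref{sec-finite} for $f=\pi$. By Schneider's theorem \cite[Theorem I]{Sch1}, the functor $H\otimes_{K}-$ is an equivalence from $K$-modules to $\cR$. It sends $\kk$ to $\oH$ and $K$ to $H$, and it respects right multiplication by elements of $K$. Hence $U^{q}\cong E^{q}(K)$ as right $K$-modules, and \eqref{eq-product} becomes
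$$E^{*}(H)\cong E^{*}(\oH)\otimes E^{*}(K).$$
By Proposition \ref{prop-recog}, a noetherian Hopf algebra is AS-Gorenstein exactly when $E^{*}$ has total dimension one. This proves the equivalence and the formula for the dimension.

Let $w$ and $\sigma$ be as in the proof of Theorem \ref{thm-A}, and let $a\in K$. Since $\pi|_{K}=\ep$, we have $wa=\sigma(a)w=\delta_{\pi}(a)w$. So $\delta_{\pi}|_{K}=\chi_{K}$. For the same reason, Theorem \ref{thm-A} (c) gives $\chi_{H}|_{K}=\delta_{\pi}|_{K}$.

(b) Since $K$ is commutative, $\chi_{K}=\ep$. By (a), $\delta=\delta_{\pi}$ may be viewed as a character of $\oH$. The map $\sigma=\pi W_{l}(\delta)$ is onto and $\delta^{-1}\sigma=\ep$, so $\sigma(H^{+})=\ker\delta^{-1}$. By flatness, $\pd_{H}\oH\leq s$, so that $\Ext_{H}^{s}(\oH,-)$ is right exact. Thus, as left $\oH$-modules,
\begin{equation}\label{eq-top}
\Ext_{H}^{s}(\oH,\kk)\cong\Omega^{s}\otimes_{H}\kk\cong\oH/\sigma(H^{+})\cong{}_{\delta^{-1}}\kk.
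\end{equation}

Regard the elements of $\Ext_{H}^{*}(\oH,\kk)$ as morphisms in ${\bf D}(H)$, and define their product by $\alpha\beta=(\alpha\otimes\beta)\circ\Delta_{\oH}$. An element $h$ acts by precomposition with right multiplication by $\pi(h)$. Since $\Delta$ is multiplicative,
$$h(\alpha\beta)=(h_{(1)}\alpha)(h_{(2)}\beta).$$
The adjunction isomorphism $\Ext_{H}^{*}(\oH,\kk)\cong\Ext_{K}^{*}(\kk,\kk)$ is given by restricting to $K$ and precomposing with the unit $\kk\to\oH$. It preserves products because $\Delta(1)=1\otimes1$. So $\Ext_{H}^{*}(\oH,\kk)\cong\Lambda^{*}\fk$ by \eqref{eq-exterior}. In degree one we have $\Ext_{H}^{1}(\oH,\kk)=\Hom_{H}(HK^{+},\kk)$, and for $a\in K^{+}$,
$$(h\xi)(a)=\xi(ah)=\xi\big(h_{(1)}S(h_{(2)})ah_{(3)}\big)=\xi\big(S(h_{(1)})ah_{(2)}\big).$$
This is the stated action on $\fk$. Therefore the multiplication $\fk^{\otimes s}\to\Lambda^{s}\fk$ is $H$-linear, and $\det_{\fk}=\delta^{-1}$ by \eqref{eq-top}. Theorem \ref{thm-A} (c) finishes the proof. \qed

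\begin{example}
Assume that $\operatorname{char}\kk\neq2$. Let $H$ be the group algebra of the infinite dihedral group $\langle g,x\mid g^{2}=1,\ gxg=x^{-1}\rangle$, and let $K=\kk[x^{\pm1}]$. Then $\oH=\kk[\mathbb{Z}/2\mathbb{Z}]$ is unimodular, and $g$ acts on the line $\fk$ by $-1$. Theorem \ref{thm-C} (b) gives $\chi_{H}(x)=1$ and $\chi_{H}(g)=-1$. This accounts for the discrepancy in \cite[Example 2.15]{HQWZ}.

The ideal $K^{+}H$ is generated by the normal element $x-1$, so it has the Artin-Rees property \cite[4.2.6]{MR}. Hence unipotence cannot be omitted from Theorem \ref{thm-AR}. Neither can the Artin-Rees property: take $I=H^{+}$ in any non-unimodular $H$.
\end{example}

\section{Regularity of module-finite Hopf algebras}\label{sec-CY}

In this last section $H$ is an affine Hopf algebra which is module-finite over a central Hopf subalgebra $C$. We express $\oH\otimes_{H}^{L}\kk$ in terms of the modules \eqref{eq-Mi} and deduce Theorem \ref{thm-D} (b).

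By the Artin-Tate lemma, $C$ is affine and $H$ is noetherian. Moreover, $H$ is AS-Gorenstein by Theorem \ref{thm-B} (a). It is faithfully flat, hence projective, over $C$ by \cite[Theorem 3.3]{Sch2}. Consequently,
$$\fm H/\fm H^{+}\cong\fm\otimes_{C}H\otimes_{H}\kk\cong\fm/\fm^{2}.$$
So the natural map $M_{i}\to\oH$ has kernel $\kk x_{i}\neq0$ and cokernel $\kk$. Let $F_{i}$ be the complex $[M_{i}\to\oH]$ of $\oH$-modules in degrees $-1$ and $0$, and put $F=F_{1}\otimes\cdots\otimes F_{n}$. An empty tensor product means $\kk$.

\begin{proposition}\label{prop-koszul}
The trivial module is a direct summand of $F$ in ${\bf D}(H)$. If $C$ is regular, then $\oH\otimes_{H}^{L}\kk\cong F$ in ${\bf D}(\oH)$.
\end{proposition}

\begin{proof}
The complex $[H^{+}\to H]$ is quasi-isomorphic to $\kk$, so its projection onto $F_{i}$ defines a morphism $u_{i}\colon\kk\to F_{i}$ in ${\bf D}(H)$. Put $u=u_{1}\otimes\cdots\otimes u_{n}\colon\kk\to F$. The counit defines $\lambda_{i}^{0}\colon F_{i}\to\kk$ with $\lambda_{i}^{0}u_{i}=\id$. The tensor product of the $\lambda_{i}^{0}$ splits $u$, which proves the first assertion.

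Let $P_{\bullet}$ be a projective resolution of ${}_{H}\kk$; it is also a projective resolution over $C$. A chain map $P_{\bullet}\to F$ representing $u$ factors through a map
$$\overline{u}\colon\oH\otimes_{H}P_{\bullet}=P_{\bullet}/\fm P_{\bullet}\longrightarrow F.$$
The transpose of the map induced by $\overline{u}$ on cohomology in degree $-j$ is
\begin{equation}\label{eq-transpose}
\Hom_{{\bf D}(\kk)}(F,\kk[j])\to\Ext_{C}^{j}(\kk,\kk),\qquad\lambda\mapsto\lambda u.
\end{equation}
Here a linear chain map $\lambda$ is automatically $C$-linear, since $\fm F=0$.

Choose a linear form on $M_{i}$ with value $1$ at $x_{i}$, and regard it as a chain map $\lambda_{i}^{1}\colon F_{i}\to\kk[1]$. The inclusion $[\fm\to C]\to[H^{+}\to H]$ is a $C$-linear quasi-isomorphism. Restricting along it shows that the classes $\eta_{i}=\lambda_{i}^{1}u_{i}$ form the basis of $\Ext_{C}^{1}(\kk,\kk)=(\fm/\fm^{2})^{*}$ dual to $x_{1},\ldots,x_{n}$.

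By the K\"unneth formula, the maps $\lambda_{1}^{a_{1}}\otimes\cdots\otimes\lambda_{n}^{a_{n}}$ with $a_{i}\in\{0,1\}$ and $\sum_{i}a_{i}=j$ form a basis of the source of \eqref{eq-transpose}. Since $C$ is a Hopf subalgebra, restriction to $C$ preserves tensor products. So these maps are sent to the products $\pm\eta_{1}^{a_{1}}\cdots\eta_{n}^{a_{n}}$. If $C$ is regular, the products form a basis of $\Ext_{C}^{j}(\kk,\kk)$ by \eqref{eq-exterior}. Hence $\overline{u}$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D} (b)]
The term of $F$ in degree $-n$ is $M=M_{1}\otimes\cdots\otimes M_{n}$. Every other term is a direct sum of tensor products having $\oH$ as a factor, and so is projective by Lemma \ref{lem-tensor} (a). Since $\oH$ is self-injective, $F$ is perfect over $\oH$ if and only if $M$ is projective.

Suppose that $H$ has finite global dimension. Then $\pd_{C}\kk<\infty$, because $H$ is projective over $C$. So $C$ is regular by Lemma \ref{lem-tensor} (a). By Proposition \ref{prop-koszul}, $F\cong\oH\otimes_{H}^{L}\kk$ is perfect, and $M$ is projective.

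Conversely, suppose that $C$ is regular and $M$ is projective. Then $\pd_{H}\oH\leq\pd_{C}\kk<\infty$, so the perfect complex $F$ over $\oH$ is also perfect over $H$. Its direct summand $\kk$ has finite projective dimension, and hence $H$ has finite global dimension.

The Calabi-Yau criterion now follows from Theorems \ref{thm-B} (b) and \ref{thm-known} (b).
\end{proof}

\begin{remark}
Question 0.2 of \cite{HQWZ} asks whether $\oH$ governs the homological properties of $H$. For regularity, even the pair $(C,\oH)$ is not enough. Indeed, let $H$ be a De Concini-Kac quantized enveloping algebra at a root of unity, with its usual central Hopf subalgebra $C$. Then $H$ and $C\otimes\oH$ give the same pair, but the first is Calabi-Yau and the second has infinite global dimension. Theorem \ref{thm-D} (b) shows that the missing information is contained in the first-order thickening $H/\fm H^{+}$ of $\oH$, an algebra of dimension $\dim_{\kk}\oH+n$.
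\end{remark}

\begin{thebibliography}{HQWZ}

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \textit{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem[Bi]{Bi} R. Bieri, \textit{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem[Br]{Br} K. A. Brown, \textit{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem[BC]{BC} K. A. Brown and M. Couto, \textit{Affine commutative-by-finite Hopf algebras}, J. Algebra 573 (2021), 56--94.

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang, \textit{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem[CG]{CG} S. Caenepeel and T. Gu\'ed\'enon, \textit{On the cohomology of relative Hopf modules}, Comm. Algebra 33 (2005), 4011--4034.

\bibitem[CDX]{CDX} K. F. Chao, X. Dai and F. Xu, \textit{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, arXiv:2612.12991.

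\bibitem[Fa]{Fa} F. T. Farrell, \textit{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. 50 (1975), 187--195.

\bibitem[FMS]{FMS} D. Fischman, S. Montgomery and H.-J. Schneider, \textit{Frobenius extensions of subalgebras of Hopf algebras}, Trans. Amer. Math. Soc. 349 (1997), 4857--4895.

\bibitem[GG]{GG} T. V. Gedrich and K. W. Gruenberg, \textit{Complete cohomological functors on groups}, Topology Appl. 25 (1987), 203--223.

\bibitem[HVZ]{HVZ} J.-W. He, F. Van Oystaeyen and Y. Zhang, \textit{Cocommutative Calabi-Yau Hopf algebras and deformations}, J. Algebra 324 (2010), 1921--1939.

\bibitem[HTWZ]{HTWZ} H. Huang, X. Tang, X. Wang and J. J. Zhang, \textit{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem[HQWZ]{HQWZ} Y. Huang, T. Qi, Q.-S. Wu and R. Zhu, \textit{Homological properties of quantum groups governed by small quantum groups}, arXiv preprint, September 2026.

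\bibitem[LC]{LC} J. Le Clainche, \textit{Homological duality and exact sequences of Hopf algebras}, arXiv:2501.14800.

\bibitem[LWZ]{LWZ} D.-M. Lu, Q.-S. Wu and J. J. Zhang, \textit{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \textit{Noncommutative noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} S. Montgomery, \textit{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. Math. 82, Amer. Math. Soc., 1993.

\bibitem[NP]{NP} C. Negron and J. Pevtsova, \textit{Support for integrable Hopf algebras via noncommutative hypersurfaces}, arXiv:2005.02965.

\bibitem[RZ]{RZ} W. Ren and R. Zhu, \textit{Gorenstein homological invariants and monoidal model categories of Hopf algebras}, arXiv:2601.20249.

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \textit{Skew Calabi-Yau algebras and homological identities}, Adv. Math. 264 (2014), 308--354.

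\bibitem[Sch1]{Sch1} H.-J. Schneider, \textit{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.

\bibitem[Sch2]{Sch2} H.-J. Schneider, \textit{Some remarks on exact sequences of quantum groups}, Comm. Algebra 21 (1993), 3337--3357.

\bibitem[Sc]{Sc} A. Sciandra, \textit{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem[Sk]{Sk} S. Skryabin, \textit{Flatness over PI coideal subalgebras}, arXiv:2006.07878.

\bibitem[WZ]{WZ} Q.-S. Wu and J. J. Zhang, \textit{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\bibitem[Zh]{Zh} R. Zhu, \textit{Artin-Schelter Gorenstein property of Hopf Galois extensions}, arXiv:2501.02828.

\end{thebibliography}

\end{document}
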